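\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cost}{cost}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\pten}{\mathbin{\widehat\otimes}}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Hereditary Approximation under Finite Representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space with the hereditary approximation property.
We prove that every space crudely finitely representable in $X$ has the
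same property, provided that $X$ has type~2 or that its Euclidean
distances $d_n(X)$ are $o(\log n/\log\log n)$ along a subsequence.
In the second case, and in the first if $X$ is superreflexive, all
subspaces of $X$ therefore have the uniform approximation property.
If $X$ is superreflexive, then, without either hypothesis, every space
crudely finitely representable in $X$ has the compact approximation
property. The proofs use a transfer of traces from an ultrapower of $X$
to a subspace of $X$ and random sampling of nuclear representations.
\end{abstract}
\maketitle

\section{Introduction}

A Banach space has the \emph{approximation property} (AP) when its
identity is a limit of finite-rank operators, uniformly on compact
sets. Allowing compact operators gives the \emph{compact approximation
property} (CAP), which is strictly weaker~\cite{Willis}. The
\emph{hereditary approximation property} (HAP) requires the AP of all
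closed subspaces. A space has the \emph{uniform approximation property}
(UAP) when each $n$-dimensional subspace is fixed pointwise by an
operator whose norm is bounded by a constant and whose rank is bounded
by a function of $n$.

A space $V$ is \emph{crudely finitely representable} in $X$ if, for
some $C$, all finite-dimensional subspaces of $V$ are $C$-isomorphic to
subspaces of $X$. Equivalently, $V$ embeds isomorphically in an
ultrapower of $X$. A superreflexive space has the UAP exactly when all
its ultrapowers have the AP (see~\cite{Heinrich}).

Non-Hilbertian spaces with the HAP were discovered by
Johnson~\cite{Johnson}, and Pisier~\cite{Pisier} added the weak Hilbert
spaces to the list. Johnson and Szankowski~\cite{JS} proved that the HAP
follows from extremely slow growth of
\[
 d_n(X)=\sup\{d(E,\ell_2^{\dim E}):E\subset X,\ \dim E\le n\},
\]
where $d$ is the Banach--Mazur distance. In the other direction,
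Szankowski's construction~\cite{Szankowski} shows that the HAP forces
type $p$ for all $p<2$ and cotype $q$ for all $q>2$. The property is
fragile: by~\cite{CGJ}, it can be lost in the direct sum of two spaces.

The sufficient conditions of Pisier and of Johnson and Szankowski are
local, so they pass to ultrapowers. The HAP itself concerns one
infinite-dimensional subspace at a time and contains no visible
uniformity. This leads to the following problem (compare the questions
at the end of~\cite{JS}).
\begin{quote}
\emph{Is the HAP a local property? That is, if $X$ has the HAP, does
every space crudely finitely representable in $X$ have it?}
\end{quote}
The closest earlier result is the recent theorem of Cai, Cheng, Sun and
Sun~\cite{CCSS} that $X\oplus_2\ell_2$ inherits the HAP from $X$. It
answers Question~5 of~\cite{JS}, and by Dvoretzky's theorem it is the
first case of the problem.

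We solve the problem for two classes of spaces. For infinite-dimensional
$X$, let $d_n^\infty(X)$ be the infimum of $d_n(M)$ over the
finite-codimensional subspaces $M\subset X$. Thus
$d_n^\infty(X)\le d_n(X)$.

\begin{theorem}\label{thm:main}
Let $X$ have the HAP, and assume one of the following:
\begin{enumerate}
\item[(i)] $X$ has type~2;
\item[(ii)] $\displaystyle\liminf_{n\to\infty}\,
 d_n^\infty(X)\,\frac{\log\log n}{\log n}=0$.
\end{enumerate}
Then every Banach space crudely finitely representable in $X$ has the HAP.
\end{theorem}

Condition~(i) involves no hypothesis on the growth of $d_n(X)$.
Condition~(ii) holds for all asymptotically Hilbertian spaces, for which
$d_n^\infty(X)$ is bounded, and it allows far faster growth than the
condition of~\cite{JS}. It follows that the HAP implies the UAP of all
subspaces, with one rank function, under~(ii) and for superreflexive
spaces of type~2 (Corollary~\ref{cor:uap}). Within both classes the HAP
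is also invariant under uniform homeomorphisms
(Corollary~\ref{cor:ribe}).

We have not been able to remove the hypotheses (i) and (ii) altogether,
so the problem is not settled in full. For superreflexive spaces,
however, its analogue for compact operators needs neither of them.

\begin{theorem}\label{thm:compact}
If $X$ is superreflexive and has the HAP, then every Banach space
crudely finitely representable in $X$ has the CAP.
\end{theorem}

We outline the proofs. If $Y$ fails the AP, some
$u=\sum_i a_if_i\otimes y_i\in Y^*\pten Y$ acts as the zero operator and
has nonzero trace. Only finite pieces of $u$ can be copied into $X$, and
different copies need not fit together. The first step,
Theorem~\ref{thm:transfer}, shows that they can be joined whenever $u$
becomes the zero \emph{tensor} in $Y^*\pten V$, for some $V\supset Y$
crudely finitely representable in $X$. Taking $V=X\oplus_2\ell_2$ gives
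the theorem of~\cite{CCSS}.

The main difficulty is that in general no such $V$ is at hand. We
produce one by changing $Y$. Let $\gamma$ be a finite tensor close to
$u$, and suppose that $\gamma=hB$, where $h$ has small projective norm
and the $By_i$ are small on average. The norm of $B$ may be very large.
Then $u$ lifts cheaply to the graph of $B$. On this graph $B$ is a
contraction, so the lift has small norm as a tensor with values in the
ambient direct sum. Imposing countably many such relations makes that
norm zero.

To find $\gamma$, we replace the tail of $u$ by a random sample and
decompose the result according to the singular values of the matrix
$(f_i(y_k))$. Under~(ii), some range of singular values has negligible
sum, and $B$ can be taken with values in a Hilbert space. Under~(i) there
need be no such range. In that case $B$ maps into further copies of $Y$,
and large singular values make $h$ cheaper by exactly the factor by which
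they enlarge $B$.

The plan of carrying a trace into a subspace of $X$ follows~\cite{CCSS}.
Telescoping sums of finite traces go back to Enflo~\cite{Enflo}, and the
sampling is a form of Maurey's empirical method~\cite{PisierM}. Spectral
estimates for nuclear operators were used to prove the AP
in~\cite{Pisier}.

Section~\ref{sec:prelim} collects the preliminaries.
Sections~\ref{sec:copies} and~\ref{sec:transfer} contain the transfer of
traces. The sampling is set up in Section~\ref{sec:sampling} and applied
in Sections~\ref{sec:type} and~\ref{sec:slow}. Section~\ref{sec:compact}
treats compact approximation, and Section~\ref{sec:completion} completes
the proofs.

\section{Preliminaries}\label{sec:prelim}

Scalars are real, subspaces are closed, and $X$ is infinite dimensional.
We write $F\pten Y$ for the completed projective tensor product and
$\norm{\cdot}_\wedge$ for its norm. Finite tensors in $Z^*\otimes Y$ are
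identified with finite-rank operators $Z\to Y$. If $Z$ or $Y$ is finite
dimensional, every element of $Z^*\pten Y$ is a finite tensor. A tensor
is \emph{null} if the operator it induces is zero. For
$u=\sum f_i\otimes y_i\in Y^*\pten Y$ and an operator $T$ on $Y$, put
$\langle u,T\rangle=\sum f_i(Ty_i)$ and $\tr u=\langle u,I\rangle$.

We use the following results of Grothendieck~\cite{Grothendieck} (see
also~\cite[Section~1.e]{LT}). The maps $T\mapsto\langle u,T\rangle$ are
exactly the linear functionals continuous for uniform convergence on
compact sets. The space $Y$ has the AP if and only if all null tensors
in $Y^*\pten Y$ have trace zero, and if and only if, for every Banach
space $F$, the only null tensor in $F\pten Y$ is $0$. A reflexive space
with the AP has the metric AP.

As recalled above, a space $X$ with the HAP has type $p$ and cotype $q$
for all $p<2<q$ (see~\cite[p.~1988]{JS}). The standard estimate of
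Euclidean distances by type and cotype~\cite{TJ} then gives, for every
$Y$ crudely finitely representable in $X$,
\begin{equation}\label{eq:power}
 d_n(Y)=O(n^{1/16}).
\end{equation}

If $H\subset X^{**}$ is finite dimensional, there is a
finite-codimensional $M\subset X$ such that
\begin{equation}\label{eq:mazur}
 \norm{h}\le2\norm{h+x},\qquad \norm{x}\le3\norm{h+x}
 \qquad(h\in H,\ x\in M).
\end{equation}
It suffices to take the common kernel of finitely many norm-one
functionals in $X^*$ which norm $H$ up to the factor~2.

We call $Y$ \emph{asymptotically representable} in $X$ if, for some $C$,
every finite-dimensional subspace of $Y$ is $C$-isomorphic to a subspace
of every finite-codimensional subspace of $X$. In this case
$d_n(Y)\le Cd_n^\infty(X)$. We regard $X$ as a subspace of each
ultrapower $X_\U$.

\begin{lemma}\label{lem:asymptotic}
The spaces $\ell_2$ and $X_\U/X$ are asymptotically representable in $X$.
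So is the direct sum of two asymptotically representable spaces. If $Y$
is asymptotically representable, the finitely supported sequences in $Y$
carry a norm satisfying
\begin{equation}\label{eq:sum}
 \max_m\norm{y_m}\le\norm{(y_m)}\le C\sum_m\norm{y_m}
\end{equation}
for some $C$, whose completion $\widehat Y$ is asymptotically
representable.
\end{lemma}

\begin{proof}
For $\ell_2$ this is Dvoretzky's theorem. Let $E\subset X_\U/X$ be finite
dimensional. Choose a linear lifting
$y\mapsto\tilde y=(x_\alpha y)_\alpha$, where the maps $x_\alpha:E\to X$
are linear and uniformly bounded. For each $x\in X$ the triangle
inequality gives
$\lim_\alpha\norm{x_\alpha y-\tilde y}\le2\norm{x-\tilde y}$. Hence
\[
 \norm{y}\le\lim_\alpha\lim_\beta\norm{x_\alpha y-x_\beta y}\le2\norm{y},
\]
and the limits along $\U$ are uniform on the unit sphere of $E$. If $M$
has finite codimension, the induced maps $E\to X/M$ converge along $\U$.
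Thus suitable differences $x_\alpha-x_\beta$ are $3$-isomorphisms
arbitrarily close to maps into $M$.

Next let $E_1,\ldots,E_N$ be finite-dimensional subspaces of spaces
asymptotically representable with constant $C$, and let $M_1$ have finite
codimension. Choose successively $i_m:E_m\to M_m$ with
$4\norm{e}\le\norm{i_me}\le4C\norm{e}$, and $M_{m+1}\subset M_m$
satisfying~\eqref{eq:mazur} for $H=\sum_{l\le m}i_l(E_l)$. Then
\[
 \max_m\norm{e_m}\le\Bigl\lVert\sum_mi_me_m\Bigr\rVert
 \le4C\sum_m\norm{e_m}.
\]
This settles direct sums. For the last assertion take all $E_m=E\subset Y$
and pass to the limit of these norms along an ultrafilter refining the
order filter of the triples $(E,N,M_1)$. The convergence is uniform on
the sphere of each finite-dimensional space of finitely supported
sequences, so the completion is asymptotically representable.
\end{proof}

\section{Finite-dimensional copies with prescribed functionals}
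\label{sec:copies}

The next lemma places finite-dimensional pieces of $X_\U$ in $X$ so that
a given null sequence of functionals is reproduced exactly, on all pieces
at once. The bounds do not depend on the dimensions. Neither reflexivity
nor an approximation property is assumed.

\begin{lemma}\label{lem:copies}
Let $K$ be a compact absolutely convex subset of the unit ball of $X_\U$,
with gauge $\norm{\cdot}_K$. Let $E_1,E_2,\ldots$ be finite-dimensional
subspaces of $\spn K$, and let $(f_k)$ be a norm-null sequence in the unit
ball of $(X_\U)^*$. There are a constant $C$, linear maps $j_n:E_n\to X$,
and a bounded sequence $(f_k')$ in $X^*$ such that
\[
 \norm{j_ny}\le C2^n\norm{y}_K,\qquad f_k'(j_ny)=f_k(y)
 \qquad(k,n\ge1,\ y\in E_n).
\]
\end{lemma}

\begin{proof}
Let $w:X_\U\to X^{**}$ be the weak-star limit map. For a compact operator
$S$ defined on $X$, put $\bar S=S^{**}w$, so that
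$\bar S((x_\alpha))=\lim_\U Sx_\alpha$ in norm. The operator
$A=(f_k):X_\U\to\ell_\infty$ is compact. With $S_0=A|_X$, the difference
$A-\bar S_0$ vanishes on $X$, and therefore
\begin{equation}\label{eq:initial}
 \norm{Ay-\bar S_0y}\le2\dist(y,X).
\end{equation}
By Lemma~\ref{lem:asymptotic}, $(X_\U/X)\oplus_1\ell_2$ is asymptotically
representable in $X$, say with constant $C_0$. Write $|\cdot|$ for the
Euclidean norm of a finite sequence.

We construct inductively $j_n$, $B_n:X\to\ell_\infty^{N_n}$ and
$T_n:\ell_\infty^{N_n}\to\ell_\infty$ so that, with
$S_n=S_{n-1}+T_nB_n$,
\begin{equation}\label{eq:induction}
 \begin{gathered}
 \norm{T_n}\le2^{-n},\qquad |\bar B_ny|\le2^{-n}\quad(y\in K),\\
 B_nj_m=0\quad(m<n),\qquad S_nj_n=A|_{E_n}.
 \end{gathered}
\end{equation}
At stage $n$, choose a Euclidean norm $e\le\norm{\cdot}_K$ on $E_n$ and put
\[
 r(y)=\dist(y,X)+\Bigl(e(y)^2+\sum_{m<n}|\bar B_my|^2\Bigr)^{1/2}.
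\]
Then $r\le3\norm{\cdot}_K$, and $(E_n,r)$ is isometric to a subspace of
$(X_\U/X)\oplus_1\ell_2$. A suitable coordinate of the ultrapower gives a
linear map $j':E_n\to X$ with $\norm{j'}\le2$ and
$\norm{S_{n-1}j'y-\bar S_{n-1}y}\le e(y)$. By~\eqref{eq:initial} and the
bounds on the $T_m$,
\begin{equation}\label{eq:defect}
 \norm{Ay-S_{n-1}j'y}\le2r(y)\qquad(y\in E_n).
\end{equation}

Put $N_n=5^{\dim E_n}$ and $\lambda=36\cdot2^n$. Choose a
finite-dimensional $H\subset X^{**}$ which contains $j'(E_n)$ and all
$j_m(E_m)$, $m<n$, and satisfies $\dist(wy,H)\le2^{-n}N_n^{-1/2}$ for
$y\in K$. Choose $M$ as in~\eqref{eq:mazur}. Since $S_{n-1}$ is compact,
we may also require $\norm{S_{n-1}|_M}\le1/(C_0\lambda)$. Take
$i:E_n\to M$ with $r(y)\le\norm{iy}\le C_0r(y)$, and define
\[
 j_n=j'+\lambda i,\qquad D=A|_{E_n}-S_{n-1}j_n.
\]
Then $\norm{j_ny}\le(2+3C_0\lambda)\norm{y}_K$, and~\eqref{eq:defect}
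gives $\norm{Dy}\le3r(y)$.

The norm $y\mapsto\dist(iy,H)$ on $E_n$ is at least $r/3$. Its unit
sphere has a $\frac12$-net with at most $N_n$ points. For each point $y$
of the net, choose a functional in the unit ball of $X^*$ which is
annihilated by $H$ and is at least $3/4$ at $iy$. This is possible
because $H$ is weak-star closed. Let these functionals, padded with
zeros, be the coordinates of $B_n$. Then $B_nj_m=0$ for $m<n$, and
$|\bar B_ny|\le N_n^{1/2}\dist(wy,H)\le2^{-n}$ on $K$. Moreover,
\[
 \norm{B_nj_ny}_\infty=\lambda\norm{B_niy}_\infty\ge\lambda r(y)/12.
\]
By injectivity of $\ell_\infty$, there is $T_n$ with $T_nB_nj_n=D$ and
$\norm{T_n}\le36/\lambda$. This proves~\eqref{eq:induction}.

The norm limit $S$ of $(S_n)$ satisfies $Sj_n=A|_{E_n}$ for every $n$.
Its coordinates are the required functionals.
\end{proof}

\section{Null tensors and the hereditary approximation property}
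\label{sec:transfer}

From now on, $X$ has the HAP.

\begin{theorem}\label{thm:transfer}
Let $V$ be crudely finitely representable in $X$ and let $Y\subset V$. If
the image of $u\in Y^*\pten Y$ in $Y^*\pten V$ is zero, then $\tr u=0$.
\end{theorem}

\begin{proof}
We may assume that $V\subset X_\U$. Write $u=\sum_ka_kf_k\otimes y_k$,
where $a_k\ge0$, $\sum a_k<\infty$, and $(f_k)$, $(y_k)$ are norm-null
sequences in the unit balls. Choose $0=k_0<k_1<\cdots$ with
$\sum_{k>k_n}a_k<8^{-n}$ for $n\ge1$, and put
$\beta_n=\sum_{k\le k_n}a_kf_k\otimes y_k$. By hypothesis, $\beta_n$ has
norm less than $8^{-n}$ in $Y^*\pten V$. Thus there are disjoint finite
index sets $L_n$ and representations
\begin{equation}\label{eq:cheap}
 \beta_n=\sum_{l\in L_n}b_lg_l\otimes v_l,\qquad
 \norm{g_l},\norm{v_l}\le\frac1n,\qquad
 \sum_{l\in L_n}|b_l|\le n^28^{-n},
\end{equation}
with $g_l\in Y^*$ and $v_l\in V$. Extend all $f_k$ and $g_l$ to $X_\U$
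with the same norms. Let $K$ be the closed absolutely convex hull of all
$y_k$ and $v_l$. Let $E_n$ be spanned by the $y_k$, $k\le k_n$, and the
$v_l$, $l\in L_1\cup\dots\cup L_n$. Lemma~\ref{lem:copies} gives maps
$j_n$ and uniformly bounded functionals $f_k',g_l'\in X^*$. Set
\[
 z_k=j_ny_k\quad(k_{n-1}<k\le k_n),\qquad
 z_l'=(j_{n+1}-j_n)v_l\quad(l\in L_n),
\]
and let $Z\subset X$ be the closed span of these vectors. The series
\[
 u'=\sum_ka_kf_k'\otimes z_k+\sum_lb_lg_l'\otimes z_l'
\]
converges absolutely in $Z^*\pten Z$.

All the functionals in this series vanish on every $z_l'$. Also
$f_k'(z_k)=f_k(y_k)$, so $\tr u'=\tr u$. For $y\in Y\cap E_m$,
\begin{align*}
 u'(j_my)
 &=\lim_N\sum_{n\le N}
 \bigl(j_n(\beta_n-\beta_{n-1})y+(j_{n+1}-j_n)\beta_ny\bigr)\\
 &=\lim_Nj_{N+1}\beta_Ny=0,
\end{align*}
because $\norm{\beta_Ny}_K\le N^28^{-N}\norm{y}$ by~\eqref{eq:cheap}.
Hence $u'$ is null. Since $Z$ has the AP, $\tr u'=0$.
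\end{proof}

After rescaling, any tensor in $Y^*\pten Y$ can be written as
\begin{equation}\label{eq:representation}
 u=\int f_i\otimes y_i\,d\mu(i),\qquad\norm{f_i},\norm{y_i}\le1,
\end{equation}
where $\mu$ is a probability on $\mathbb N$ charging every point. The
next proposition constructs a pair of spaces to which
Theorem~\ref{thm:transfer} applies.

\begin{proposition}\label{prop:criterion}
Let $Y$ and $G$ be asymptotically representable in $X$, and let $u$ be a
null tensor as in~\eqref{eq:representation}. Suppose that for each
$\delta>0$ there are a finite-rank operator $\gamma$ on $Y$, a
finite-dimensional $E\subset G$, an operator $h:E\to Y$, and vectors
$e_i\in E$ such that $he_i=\gamma y_i$ for all $i$ and the four numbers
\[
 \norm{u-\gamma}_\wedge,\quad \norm{h}_\wedge,\quad
 \int\norm{e_i}\,d\mu(i),\quad
 \Bigl\lVert\int f_i\otimes e_i\,d\mu(i)\Bigr\rVert_{Y^*\pten\ker h}
\]
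are less than $\delta$. Then $\tr u=0$.
\end{proposition}

The last operator does take its values in $\ker h$, since its composition
with $h$ is $\gamma u=0$.

\begin{proof}
Choose data $\gamma_m,E_m,h_m,(e_i^m)$ for $\delta=2^{-m}$. The space
$V=Y\oplus_\infty\widehat G$ is crudely finitely representable in $X$ by
Lemma~\ref{lem:asymptotic}. Let $\pi:V\to Y$ and $\pi_m:V\to G$ be the
coordinate maps, which are contractions, and put
\[
 Y_0=\{z\in V:\pi_mz\in E_m\text{ and }h_m\pi_mz=\gamma_m\pi z
 \text{ for all }m\}.
\]
The vectors $z_i=(y_i,(e_i^m)_m)$ belong to $Y_0$, and
$\int\norm{z_i}\,d\mu<\infty$ by~\eqref{eq:sum}. The copy of $\ker h_m$ in
the $m$th coordinate also lies in $Y_0$. Hence the finite-rank operator
$\int(f_i\pi)\otimes e_i^m\,d\mu$, with values in that copy, is a tensor
$v_m\in Y_0^*\otimes Y_0$ of projective norm at most $C2^{-m}$. Its trace
is zero, because $\pi$ vanishes on its range. Thus
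\[
 u_0=\int(f_i\pi)\otimes z_i\,d\mu(i)-\sum_mv_m\in Y_0^*\pten Y_0
\]
satisfies $\tr u_0=\tr u$.

In $Y_0^*\pten V$ the vectors $z_i$ may be split into their coordinates,
and the $m$th coordinate cancels $v_m$. What remains is
$u\pi=\int(f_i\pi)\otimes y_i\,d\mu$. For every $m$ we have, on $Y_0$,
\[
 u\pi=(u-\gamma_m)\pi+h_m\pi_m,
\]
so its norm in $Y_0^*\pten V$ is at most $2^{1-m}$. The image of $u_0$ is
therefore zero, and Theorem~\ref{thm:transfer} gives $\tr u_0=0$.
\end{proof}

For a finite-rank operator $\gamma$ on $Y$, define
\[
 \cost(\gamma)=\inf\ \norm{h}_\wedge\int\norm{By_i}\,d\mu(i),
\]
where the infimum runs over the factorizations $\gamma=hB$ through
finite-dimensional subspaces of $Y$.

\begin{corollary}\label{cor:cost}
Let $Y$ and $u$ be as in Proposition~\ref{prop:criterion}. Suppose that
for each $\delta>0$ there are finitely many finite-rank operators
$\gamma_t$ on $Y$ with
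\[
 \Bigl\lVert u-\sum_t\gamma_t\Bigr\rVert_\wedge<\delta,\qquad
 \sum_t\cost(\gamma_t)^{1/2}<\delta.
\]
Then $\tr u=0$.
\end{corollary}

\begin{proof}
Choose factorizations $\gamma_t=h_tB_t$ through spaces $E_t\subset Y$,
scaled so that $\sum_t\norm{h_t}_\wedge<\delta$ and
$\sum_t\int\norm{B_ty_i}\,d\mu<\delta$. Apply
Proposition~\ref{prop:criterion} with $G=\widehat Y$, $E=\bigoplus_tE_t$,
$h((x_t)_t)=\sum_th_tx_t$ and $e_i=(B_ty_i)_t$. By~\eqref{eq:sum}, the
first three numbers are $O(\delta)$. The fourth is zero because $u$ is
null.
\end{proof}

\section{Singular values and random sampling}\label{sec:sampling}

In this and the next two sections, $Y$ is asymptotically representable in
$X$ and $u$ is a null tensor as in~\eqref{eq:representation}. The aim is
to prove that $\tr u=0$. We may replace $Y$ by the closed span of the
$y_i$. Define compact contractions
\[
 J:Y\to L_2(\mu),\quad (Jy)(i)=f_i(y),\qquad
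 R:L_2(\mu)\to Y,\quad R\varphi=\int\varphi(i)y_i\,d\mu(i).
\]
Then $RJ=0$. If $J$ has finite rank, the $f_i$ span a finite-dimensional
space, so $u$ is a finite null tensor and $u=0$. We exclude this case.
Take a singular value decomposition
\[
 JR\psi_j=s_j\varphi_j,\qquad s_1\ge s_2\ge\cdots>0,
\]
with $(\psi_j)$ and $(\varphi_j)$ orthonormal. Since $R$ has dense range,
$(\varphi_j)$ is a basis of $\overline{J(Y)}$. Put
$c_j(y)=\langle Jy,\varphi_j\rangle$. Then
\begin{equation}\label{eq:svd}
 Jy=\sum_jc_j(y)\varphi_j,\qquad R\varphi_j=0,\qquad
 c_j(y_i)=s_j\psi_j(i).
\end{equation}

\begin{lemma}\label{lem:singular}
For every $m$, we have $\sum_{j\le m}s_j\le d_{m^2+2}(Y)$.
\end{lemma}

\begin{proof}
The sum is the $\mu$-integral of $i\mapsto\sum_{j\le m}c_j(y_i)\psi_j(i)$.
By Carath\'eodory's theorem, some probability $\mu'$ with at most $m^2+2$
atoms gives the same integrals as $\mu$ to this function and to all
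$\psi_j\psi_l$ with $j,l\le m$. On the span $E$ of the corresponding
vectors $y_i$, choose a Euclidean norm with
$\norm{y}\le|y|\le d\norm{y}$, where $d=d_{m^2+2}(Y)$. For an orthonormal
basis $(e_l)$ of $E$,
\[
 \sum_j\sum_lc_j(e_l)^2\le\int\sum_lf_i(e_l)^2\,d\mu(i)\le1.
\]
The vectors $w_j=\int\psi_j(i)y_i\,d\mu'(i)$ satisfy
$\sum_{j\le m}|w_j|^2\le d^2$ by Bessel's inequality. Hence
$\sum_{j\le m}s_j=\sum_{j\le m}c_j(w_j)\le d$.
\end{proof}

Fix $k$ and put $\varepsilon=\mu\{i:i>k\}$. Let $l_1,\ldots,l_n$ be
independent indices whose law is $\mu$ conditioned on $\{i>k\}$. Define
\[
 \mu_n=\mu|_{\{i\le k\}}+\frac\varepsilon n\sum_{t=1}^n\delta_{l_t},
 \qquad R_n\varphi=\int\varphi(i)y_i\,d\mu_n(i).
\]
Then $\E\mu_n=\mu$, and the finite tensor
$R_nJ=\int f_i\otimes y_i\,d\mu_n$ always satisfies
\begin{equation}\label{eq:near}
 \norm{u-R_nJ}_\wedge\le2\varepsilon.
\end{equation}
If $R\varphi=0$, then $R_n\varphi=(R_n-R)\varphi$ is a sum of $n$
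independent centered vectors. Symmetrization gives
\begin{equation}\label{eq:sampling}
 \bigl(\E\norm{R_n\varphi}^2\bigr)^{1/2}
 \le2\tau_n\sqrt{\varepsilon/n}\,\norm{\varphi}_{L_2(\mu)},
\end{equation}
where $\tau_n\le d_n(Y)$ is the type~2 constant of $Y$ computed with $n$
vectors.

For an operator $B$ from $Y$ to a Euclidean space, we write
\[
 \sigma(B)=\Bigl(\int|By_i|^2\,d\mu(i)\Bigr)^{1/2}.
\]

\section{Spaces of type 2}\label{sec:type}

Assume that $Y$ has type~2 with constant $\tau$. For $v:\ell_2^m\to Y$,
let $\ell(v)=(\E\norm{vg}^2)^{1/2}$, where $g$ is a standard Gaussian
vector. The following lemma uses the functionals $f_i$ themselves to
represent an operator defined on a Euclidean space.

\begin{lemma}\label{lem:rotation}
For all operators $B_0:Y\to\ell_2^m$ and $h_0:\ell_2^m\to Y$,
\[
 \cost(h_0B_0)\le\frac{\tau\,\sigma(B_0)\,\ell(h_0)}{\sqrt m\,s_m}.
\]
\end{lemma}

\begin{proof}
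Define $v:\ell_2^m\to Y$ by $ve_j=R\psi_j$, and let $E$ be its range. The
operator $R$ sends an orthonormal basis to the vectors
$\mu\{i\}^{1/2}y_i$. Type~2 and the ideal property of $\ell$ therefore
give $\ell(v)\le\tau$. Put $\xi_i=(\varphi_j(i)/s_j)_{j\le m}$. For an
orthogonal matrix $O$, define $B=vOB_0:Y\to E$ and
\[
 h=\int f_i|_E\otimes h_0O^{-1}\xi_i\,d\mu(i):E\to Y.
\]
Since $Jve_j=s_j\varphi_j$, we have $\int f_i(vx)\xi_i\,d\mu(i)=x$ for all
$x\in\ell_2^m$. Hence $hB=h_0B_0$.

Let $O$ be Haar distributed. For any $v':\ell_2^m\to Y$ and
$x\in\ell_2^m$, we have $\E\norm{v'Ox}^2=|x|^2\ell(v')^2/m$. Since
$\int|\xi_i|^2\,d\mu\le m/s_m^2$, it follows that
\[
 \E\int\norm{By_i}^2\,d\mu(i)\le\frac{\tau^2\sigma(B_0)^2}{m},\qquad
 \E\norm{h}_\wedge^2\le\frac{\ell(h_0)^2}{s_m^2}.
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop:type}
Every space of type~2 which is asymptotically representable in $X$ has
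the AP.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:singular} and~\eqref{eq:power}, $s_j=O(j^{-7/8})$. Thus
the positive sequence $2^{3p/4}s_{2^p}$ tends to zero, and infinitely many
of its terms dominate all later ones. For such $p$ and $n=2^p$,
\begin{equation}\label{eq:regular}
 \sum_{j\ge n}s_j^2\le\sum_{r\ge p}2^rs_{2^r}^2
 \le ns_n^2\sum_{r\ge p}2^{(p-r)/2}\le4ns_n^2.
\end{equation}
Fix $k$ and $\varepsilon$ as in Section~\ref{sec:sampling}, and take such
an $n$. Put $J_ny=\sum_{j\ge n}c_j(y)\varphi_j$ and write
\[
 R_nJ=\sum_{t=0}^{p-1}\gamma_t+\gamma_p+\rho,
\]
where
\[
 \gamma_t=\sum_{2^t\le j<2^{t+1}}c_j\otimes R_n\varphi_j\quad(t<p),\qquad
 \gamma_py=\frac\varepsilon n\sum_{r=1}^n(J_ny)(l_r)\,y_{l_r},
\]
and $\rho y=\sum_{i\le k}\mu\{i\}(J_ny)(i)\,y_i$. We have
$\norm{\rho}_\wedge\le\sqrt k\norm{J_n}$. Since $J$ is compact, we may
choose $n$ so large that this is at most $\varepsilon$.

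For $t<p$ and $m=2^t$, factor $\gamma_t$ through $B_0=(c_j)_{m\le j<2m}$,
the other factor being $h_0e_j=R_n\varphi_j$. By~\eqref{eq:svd},
$\sigma(B_0)\le\sqrt m\,s_m$. By~\eqref{eq:sampling},
$\E\ell(h_0)\le2\tau\sqrt{\varepsilon m/n}$. The singular value cancels in
Lemma~\ref{lem:rotation}, and we obtain
\[
 \E\cost(\gamma_t)\le2\tau^2\sqrt\varepsilon\,2^{(t-p)/2}.
\]

For $\gamma_p$, take $B_0y=((J_ny)(l_r))_{r\le n}$ and
$h_0e_r=(\varepsilon/n)y_{l_r}$. Then
$\ell(h_0)\le\tau\varepsilon/\sqrt n$ and, by~\eqref{eq:regular},
\[
 \E\sigma(B_0)^2\le\frac n\varepsilon\sum_{j\ge n}s_j^2
 \le\frac{4n^2s_n^2}{\varepsilon}.
\]
Lemma~\ref{lem:rotation} gives
$\E\cost(\gamma_p)\le2\tau^2\sqrt\varepsilon$.

Summing, and using~\eqref{eq:near}, we find a sample for which
\[
 \sum_{t\le p}\cost(\gamma_t)^{1/2}\le10\tau\varepsilon^{1/4},\qquad
 \Bigl\lVert u-\sum_{t\le p}\gamma_t\Bigr\rVert_\wedge\le3\varepsilon.
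\]
Since $\varepsilon\to0$ as $k\to\infty$, Corollary~\ref{cor:cost} gives
$\tr u=0$.
\end{proof}

\section{Slow growth of Euclidean distances}\label{sec:slow}

We no longer assume type~2. If $\gamma=hB$ is a factorization through a
Euclidean space, Dvoretzky's theorem gives
\begin{equation}\label{eq:hilbert-cost}
 \cost(\gamma)\le2\sigma(B)\norm{h}_\wedge.
\end{equation}

\begin{proposition}\label{prop:slow}
If $Y$ is asymptotically representable in $X$ and
\[
 \liminf_{n\to\infty}\,d_n(Y)\frac{\log\log n}{\log n}=0,
\]
then $Y$ has the AP.
\end{proposition}

\begin{proof}
By hypothesis, there are integers $L\to\infty$ and numbers
$d=d(L)\ge d_{4^L+2}(Y)$ with $d\to\infty$ and $d\log d=o(L)$. All limits
below are taken along these $L$.

We first select a range of singular values. Put
$b_r=\sum_{2^{r-1}<j\le2^r}s_j$ and $p=\lceil5\log_2d\rceil$.
Lemma~\ref{lem:singular} and~\eqref{eq:power} give
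$\sum_{r\le L}b_r\le d$ and $b_r=O(2^{r/8})$. The sum of the numbers
\[
 \sum_{t-p<r\le t}b_r+\sum_{t\le r\le L}2^{(t-r)/2}b_r
\]
over the integers $t\in[L/4,L/2]$ is at most $(p+4)d=o(L)$. Choose $t$
for which this number is $o(1)$, and put $n=2^t$ and $m=2^{t-p}$. We also
have $\sum_{r>L}2^{(t-r)/2}b_r=O(2^{-L/8})$. Since
$s_{2^r}\le2^{1-r}b_r$, it follows that
\begin{equation}\label{eq:window}
 \Delta:=\sum_{m<j\le n}s_j\to0,\qquad
 \Bigl(n\sum_{j>n}s_j^2\Bigr)^{1/2}
 \le2\sum_{r\ge t}2^{(t-r)/2}b_r\to0.
\end{equation}

Fix $k$, and split $R_nJ=\sum_jc_j\otimes R_n\varphi_j$ as
$\gamma_1+\gamma_2+\gamma_3$ according to the ranges $j\le m$,
$m<j\le n$, and $j>n$. We apply~\eqref{eq:hilbert-cost} to each part.

For $\gamma_1$, take $B=(s_j^{-2/3}c_j)_{j\le m}$ and
$he_j=s_j^{2/3}R_n\varphi_j$. By~\eqref{eq:svd}, \eqref{eq:sampling} and
H\"older's inequality,
\[
 \E\cost(\gamma_1)
 \le\frac{4d}{\sqrt n}\Bigl(\sum_{j\le m}s_j^{2/3}\Bigr)^{3/2}
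 \le4d^2\sqrt{m/n}\le4d^{-1/2}.
\]

For $\gamma_2$, take $B=(s_j^{-1/2}c_j)_{m<j\le n}$ and
$h=\int\eta_i\otimes y_i\,d\mu_n(i)$, where
$\eta_i=(s_j^{1/2}\varphi_j(i))_{m<j\le n}$. Then $\sigma(B)^2=\Delta$ and
$\E\norm{h}_\wedge\le\int|\eta_i|\,d\mu\le\sqrt\Delta$. Hence
$\E\cost(\gamma_2)\le2\Delta$.

For $\gamma_3$, let $By$ be the function $\sum_{j>n}c_j(y)\varphi_j$,
regarded as an element of $L_2(\mu_n)$, and let $h=R_n:L_2(\mu_n)\to Y$.
Then $\E\sigma(B)^2=\sum_{j>n}s_j^2$ and
$\norm{h}_\wedge\le\sum_i\mu_n\{i\}^{1/2}\le\sqrt{n+k}$. Hence
\[
 \E\cost(\gamma_3)\le2\Bigl((n+k)\sum_{j>n}s_j^2\Bigr)^{1/2}.
\]

For fixed $k$, all three expectations tend to zero, by~\eqref{eq:window}
and because $d\to\infty$. In view of~\eqref{eq:near},
Corollary~\ref{cor:cost} gives $\tr u=0$.
\end{proof}

\section{Approximation by compact operators}\label{sec:compact}

For an operator $T$ on a Banach space $Y$, let $\chi(T)$ be the infimum of
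$\norm{T|_M}$ over the finite-codimensional subspaces $M\subset Y$. This is
a submultiplicative seminorm which vanishes exactly on the compact
operators. If $\chi(T)<\eta$, then $T(B_Y)\subset K+2\eta B_Y$ for some
finite set $K$, where $B_Y$ is the unit ball~\cite{LS}. Call
$u\in Y^*\pten Y$ \emph{$\chi$-bounded} if there is $C$ such that
$|\langle u,T\rangle|\le C\chi(T)$ for all $T$. Such a tensor is null.

\begin{lemma}\label{lem:chi}
If $Y$ is reflexive and asymptotically representable in $X$, then every
$\chi$-bounded tensor in $Y^*\pten Y$ has trace zero.
\end{lemma}

\begin{proof}
Write $u$ as in~\eqref{eq:representation} and let $0<\theta<1$. Choose a
finite tensor $\gamma$ with $\norm{u-\gamma}_\wedge<\theta^2$. Let
$M=\ker\gamma$, and let $P$ be a projection with kernel $M$. By
reflexivity, the dual of $Y^*\pten M$ is the space of operators
$T:M\to Y$. For these $\chi(T(I-P))\le\norm{T}$, so
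$\int f_i\otimes(I-P)y_i\,d\mu$ has norm at most $C$ in $Y^*\pten M$.
Choose $k$ so large that $\norm{P}\mu\{i>k\}\le1$ and that
\[
 v=\int_{\{i\le k\}}f_i\otimes(I-P)y_i\,d\mu(i)
\]
has a finite representation $\sum_lg_l\otimes x_l$ with $x_l\in M$ and
$\sum_l\norm{g_l}\norm{x_l}<C+1$.

Let $E$ be the span of $P(Y)$, the $x_l$, and $y_1,\ldots,y_k$. Put
\[
 h=\theta^{-1}\gamma|_E,\qquad
 e_i=\theta y_i\quad(i\le k),\qquad e_i=\theta Py_i\quad(i>k).
\]
Then $he_i=\gamma y_i$ and $\int\norm{e_i}\,d\mu\le2\theta$. Since $u$ is
null and $E$ is finite dimensional, $\gamma|_E=(\gamma-u)|_E$ in
$E^*\pten Y$, whence $\norm{h}_\wedge<\theta$. Finally, the operator
$\int f_i\otimes e_i\,d\mu$ equals $\theta v$, whose norm in
$Y^*\pten\ker h$ is less than $\theta(C+1)$. As $\theta$ is arbitrary,
Proposition~\ref{prop:criterion} applies with $G=Y$.
\end{proof}

The first half of the next proof adapts the classical representation of
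functionals on spaces of compact operators by measures
(see~\cite{Grothendieck,FS}).

\begin{lemma}\label{lem:cap}
Let $Y$ be separable and reflexive. If every $\chi$-bounded tensor in
$Y^*\pten Y$ has trace zero, then $Y$ has the CAP.
\end{lemma}

\begin{proof}
We claim that, for each $\eta>0$, the identity is a limit, uniformly on
compact sets, of operators with $\norm{T}\le2$ and $\chi(T)\le\eta$.
Otherwise separation gives $v\in Y^*\pten Y$ with $\tr v>1$ and
$|\langle v,T\rangle|\le\norm{T}/2+\chi(T)/\eta$ for all $T$. By
Hahn--Banach, there is a functional $\Phi$ of norm at most $1/2$ on the
space of operators such that
\[
 |\langle v,T\rangle-\Phi(T)|\le\chi(T)/\eta.
\]
Give $\Omega=B_{Y^*}\times B_Y$ the product of the weak topologies. The
formula $F_T(f,y)=f(Ty)$ embeds the operators isometrically in
$\ell_\infty(\Omega)$. Extend $\Phi$ to this space with the same norm. Its
restriction to $C(\Omega)$ is a measure $\lambda$. By separability,
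$v_1=\int f\otimes y\,d\lambda$ exists as a Bochner integral, and
$\norm{v_1}_\wedge\le1/2$.

When $(f',y')\to(f,y)$ in $\Omega$, the identity
\[
 f'(Ty')-f(Ty)=(f'-f)(Ty)+f'(T(y'-y))
\]
gives $\limsup|F_T(f',y')-F_T(f,y)|\le2\chi(T)$. A partition of unity then
shows that $\dist(F_T,C(\Omega))\le2\chi(T)$. Therefore
$|\Phi(T)-\langle v_1,T\rangle|\le2\chi(T)$. Thus $v-v_1$ is
$\chi$-bounded and has trace greater than $1/2$. This contradiction
proves the claim.

Let $K\subset Y$ be compact and $\eta>0$. Choose $S_0$ with
$\chi(S_0)<\eta$ and $\norm{S_0y-y}\le\eta$ on $K$. Given $S_n$ with
$\chi(S_n)<4^{-n}\eta$, choose a finite set $K_n$ with
$S_n(B_Y)\subset K_n+2\cdot4^{-n}\eta B_Y$. The claim gives $T$ with
$\norm{T}\le2$, $\chi(T)\le1/4$, and $\norm{Ty-y}\le4^{-n}\eta$ on $K_n$.
For $S_{n+1}=TS_n$ we obtain
\[
 \chi(S_{n+1})<4^{-n-1}\eta,\qquad
 \norm{S_{n+1}-S_n}\le7\cdot4^{-n}\eta.
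\]
The norm limit $S$ is compact, and $\norm{Sy-y}\le11\eta$ on $K$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:completion}

In both theorems it suffices to consider a subspace $Y$ of an ultrapower
$X_\U$. By Lemma~\ref{lem:asymptotic}, the quotient $Q=X_\U/X$ is
asymptotically representable in $X$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under~(i), $Q$ has type~2. Under~(ii), it satisfies the hypothesis of
Proposition~\ref{prop:slow}, since $d_n(Q)\le Cd_n^\infty(X)$. Hence $Q$
has the AP, by Proposition~\ref{prop:type} or~\ref{prop:slow}.

A standard three-space argument (compare~\cite{GS}) now gives the AP of
$X_\U$. Let $F$ be a Banach space and let $v\in F\pten X_\U$ be null. Its
image in $F\pten Q$ is null, hence zero. By duality, $v$ lies in the
closure of $F\otimes X$. Every bounded bilinear form on $F\times X$
extends to $F\times X_\U$ with the same norm, by taking limits along $\U$.
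That closure is therefore isometric to $F\pten X$. Since $X$ has the AP,
$v=0$.

Consequently every null tensor in $Y^*\pten Y$ has zero image in
$Y^*\pten X_\U$. Its trace vanishes by Theorem~\ref{thm:transfer}, and so
$Y$ has the AP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Now $X_\U$ is reflexive. By Lemmas~\ref{lem:chi} and~\ref{lem:cap}, all
separable subspaces of $Q$ have the CAP. Each of them lies in a separable
complemented subspace~\cite{Lindenstrauss}, so $Q$ has the CAP. The weak
limit map projects $X_\U$ onto $X$. Hence $X_\U\simeq X\oplus Q$ has the
CAP.

Let $u\in Y^*\pten Y$ annihilate the compact operators on $Y$. Every
operator $T:X_\U\to Y$ is a limit of compact operators, uniformly on
compact sets, so $\langle u,T|_Y\rangle=0$. These operators form the dual
of $Y^*\pten X_\U$. Thus the image of $u$ there is zero, and $\tr u=0$ by
Theorem~\ref{thm:transfer}. By separation, $Y$ has the CAP.
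\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses (i) and (ii) only to obtain the
AP of $X_\U/X$. Thus the HAP of $X$ passes to all crudely finitely
representable spaces if and only if all these quotients have the AP. In a
counterexample, one of them would fail type~2, and its Euclidean
distances would be at least $c\log n/\log\log n$ for all large $n$. If the
counterexample were superreflexive, this quotient would have the CAP
hereditarily while failing the AP. We do not know whether this can happen.
\end{remark}

We finish with the two consequences announced in the introduction.

\begin{corollary}\label{cor:uap}
Let $X$ have the HAP. Assume that $X$ satisfies \textup{(ii)}, or that it
is superreflexive and has type~2. For all $n$ and $\varepsilon>0$ there is
$k$ such that, whenever $E\subset Y\subset X$ and $\dim E=n$, some
operator $T:Y\to Y$ satisfies
\[
 T|_E=I_E,\qquad\norm{T}\le1+\varepsilon,\qquad\operatorname{rank}T\le k.
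\]
\end{corollary}

\begin{proof}
A space which is not superreflexive has, for every $n$, vectors and
functionals of norm at most one with $f_i(x_j)=\frac12$ for $i\le j\le n$
and $f_i(x_j)=0$ for $j<i\le n$~\cite{James}. By~\cite{KP}, its Euclidean
distances are then at least $c\log n$, with $c>0$ universal. Applying this
to finite-codimensional subspaces shows that (ii) implies
superreflexivity.

Suppose that the assertion fails for some $n$ and $\varepsilon$, and let
$E_k\subset Y_k$ be a counterexample for rank $k$. The ultraproduct $Y$ of
the $Y_k$ along a free ultrafilter is reflexive and has the AP by
Theorem~\ref{thm:main}, hence the metric AP. So some finite-rank $T$ on
$Y$ fixes the ultraproduct of the $E_k$ and has norm less than
$1+\varepsilon$. Since $Y^*$ is the ultraproduct of the
$Y_k^*$~\cite{Heinrich}, $T$ is an ultraproduct of operators $T_k$ of rank
at most $\operatorname{rank}T$. Let $P_k$ project $Y_k$ onto $E_k$ with
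norm at most $n$. The operators $T_k+(I-T_k)P_k$ fix $E_k$ and have bounded
rank, and their norms tend to $\norm{T}$ along the ultrafilter. This is a
contradiction.
\end{proof}

\begin{corollary}\label{cor:ribe}
If $X$ is as in Theorem~\ref{thm:main}, then every Banach space uniformly
homeomorphic to $X$ has the HAP.
\end{corollary}

\begin{proof}
Such a space is crudely finitely representable in $X$, by Ribe's
theorem~\cite{Ribe}.
\end{proof}

\end{document}
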